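\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\mysection}[2]{\vspace{2mm}\section{\bf #1}\label{#2}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\calE{\mathscr{E}}
\def\calS{\mathscr{S}}
\def\Diff{\mathrm{Diff}}
\def\Homeo{\mathrm{Homeo}}
\def\Emb{\mathrm{Emb}}
\def\Fr{\mathrm{Fr}}
\def\Hom{\mathrm{Hom}}
\def\Cone{\mathrm{Cone}}
\def\Kh{\mathrm{Kh}}
\def\KhR{\mathrm{KhR}}
\def\Int{\mathrm{Int}\,}
\def\bCP{\overline{\mathbb{CP}}{}^2}
\def\ve{\varepsilon}
\numberwithin{equation}{section}

\title[Exotic subgroups of mapping class groups]{Every finitely presented group is an exotic subgroup of the mapping class group of a closed 4-manifold}
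\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the group of smooth isotopy classes of diffeomorphisms of a closed manifold that are topologically isotopic to the identity. Outside dimension 4 this group is finite. We prove that in dimension 4 it can contain any finitely presented group, given one homotopy 4-sphere whose skein lasagna module is larger than that of $S^4$, as recently announced by OpenAI. As a corollary, on a certain closed 4-manifold no algorithm decides whether a topologically trivial diffeomorphism is smoothly trivial. The diffeomorphisms carry the homotopy sphere around loops, and they are detected in the universal cover. The main step is a nonvanishing theorem for Khovanov homology whose hypothesis passes to infinite coverings.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\mysection{Introduction}{s:intro}

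A basic problem about a closed smooth manifold $M$ is to measure the difference between $\Diff(M)$ and $\Homeo(M)$. The first part of this difference is the \emph{exotic mapping class group}
\[ \calE(M)=\mathrm{Ker}\,\bigl(\pi_0\Diff(M)\to\pi_0\Homeo(M)\bigr). \]
It is trivial if $\dim M\leq 3$. If $\dim M\geq 5$, it is finite by smoothing theory (\cite[Essay~V]{KS}). In dimension 4, Ruberman found that it can be infinite, and even infinitely generated (\cite{Ru}, see also \cite{Ba,Ko}). Watanabe constructed topologically trivial elements of infinite order in the higher homotopy groups of $\Diff(S^4)$ (\cite{Wa}), and Kang, Park and Taniguchi proved $\calE(S^4)\neq 1$ (\cite{KPT}). These results use invariants with values in abelian groups, which leave open how complicated $\calE(M)$ can be as a group. Recently Sadykov showed, using an exotic 4-sphere, that it can contain any finite group (\cite{Sa}).

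Let $\calS(W)$ denote the rational Khovanov skein lasagna module of an oriented 4-manifold $W$, and let $e_W\in\calS(W)$ be the class of the empty filling (definition in \S\ref{ss:fillings}). We use the same input as \cite{Sa}, namely an oriented smooth homotopy 4-sphere $\Sigma$ such that
\begin{equation}\label{eq:hyp}
 \mbox{$e_\Sigma$ and $u$ are linearly independent for some $u\in\calS(\Sigma)$.}
\end{equation}
Our main result says that there is no restriction at all on the finitely presented subgroups of $\calE(M)$.

\begin{Thm}[Theorem~\ref{thm:restated}]\label{thm:main}
Let $\Sigma$ be a homotopy 4-sphere satisfying \eqref{eq:hyp}. For every finitely presented group $G$, there is a closed connected oriented smooth 4-manifold $X$ such that $G$ is isomorphic to a subgroup of $\calE(X\#\Sigma)$.
\end{Thm}

\begin{Rem}\label{rem:status}
(1) The existence of $\Sigma$ satisfying \eqref{eq:hyp} is part of Theorem~1.1(1) of the preprint \cite{O}, where $u$ is represented by two parallel tori. We quote it in the form given in \cite[\S4]{Sa}, and we have not checked its proof. The proof of Theorem~\ref{thm:main} does not depend on \cite{O}, but the consequences in \S\ref{ss:consequences} do.

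(2) The manifolds $X$ have infinite fundamental groups. We have not been able to decide whether the homotopy groups of $\Diff(S^4)$ itself are finitely generated, and Theorem~\ref{thm:main} says nothing about this question.
\end{Rem}

The diffeomorphisms are obtained by moving the summand $\Sigma$ along loops in $X$, as in Birman's point-pushing construction (\cite{Bi}). Topologically nothing happens, since $\Sigma$ is homeomorphic to $S^4$. In the universal cover, however, the copies of $\Sigma$ are permuted. The idea of detecting a permutation of summands by the connected sum formula for $\calS$ is that of \cite{Sa}, which is the closest earlier work.

The difficulty is that this argument needs $e_{\widetilde X}\neq 0$ for the universal cover $\widetilde X$. The module $\calS$ vanishes as soon as there is an $S^2\times S^2$ summand (\cite{RW,SZ}), and the usual construction of a closed 4-manifold with a given fundamental group tends to produce such summands in the cover. We therefore prove a nonvanishing theorem whose hypothesis is a condition on each 2-handle separately, and so is inherited by all coverings (Theorem~\ref{thm:nonvanishing}). Its proof uses the stabilization of Khovanov complexes under full twists, which is due to Rozansky and Willis (\cite{Ro,Wi}), and follows the strategy of comparing cables in an extreme homological degree (\cite{MMSW,MN,RW}).

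%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Some consequences of Theorem~\ref{thm:main}}\label{ss:consequences}

Here we take $\Sigma$ from \cite{O}. Higman constructed a finitely presented group that contains every recursively presented group (\cite{Hi}). Applying Theorem~\ref{thm:main} to it, we obtain the following.
\begin{enumerate}
\item There is a single closed 4-manifold $M$ such that $\calE(M)$ contains every recursively presented group. For example, it contains $\Q$, all finite groups, and $SL_n(\Z)$ for all $n$. It is not residually finite.
\item For this $M$, the space $\Homeo(M)/\Diff(M)$ of smooth structures is not weakly equivalent to a union of components of the space of sections of any bundle over $M$ with simply connected fiber.
\end{enumerate}
Indeed, $\pi_1(\Homeo(M)/\Diff(M))$ maps onto $\calE(M)$, whereas the fundamental groups of such a section space are solvable, by induction over the skeleta of $M$.

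There is a finite aspherical 2-complex whose fundamental group has unsolvable word problem (\cite{CM}). Together with Remark~\ref{rem:aspherical}, this gives the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item There are a closed aspherical 4-manifold $M$ and $f_1,\ldots,f_n\in\Diff(M)$, all topologically isotopic to the identity, such that no algorithm decides whether a given word in $f_1^{\pm1},\ldots,f_n^{\pm1}$ is smoothly isotopic to the identity.
\end{enumerate}

Theorem~\ref{thm:restated} (1) also applies to familiar manifolds.
\begin{enumerate}
\setcounter{enumi}{3}
\item If $X$ is a closed spin hyperbolic 4-manifold, or $\#^n(S^1\times S^3)$ with $n\geq 2$, then $\pi_1X$ embeds in $\calE(X\#\Sigma)$.
\end{enumerate}
In these cases $\widetilde X$ embeds in $S^4$, the center of $\pi_1X$ is trivial, and a spin structure lifts $\pi_1X$ to the fundamental group of the frame bundle.

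%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Content of the paper}

The proof is divided as follows.
\begin{enumerate}
\item[\bf \S\ref{s:lasagna}.] {\bf Skein lasagna modules.} We state the known properties of $\calS$ that we use, and we split the main theorem into a detection statement and an existence statement.
\item[\bf \S\ref{s:nonvanishing}.] {\bf Nonvanishing of the empty filling.} We prove $e\neq 0$ for all coverings of certain 2-handlebodies. Most of the work is done here, in Key Lemma~\ref{lem:key}.
\item[\bf \S\ref{s:construction}.] {\bf Diffeomorphisms associated to group presentations.} We embed such a handlebody in a closed manifold $X$ by hyperbolization, and we define the diffeomorphisms of $X\#\Sigma$.
\item[\bf \S\ref{s:computation}.] {\bf Computation of the invariant.} We compute how these diffeomorphisms move the lifts of $u$ in the universal cover.
\end{enumerate}
A chain map needed in \S\ref{s:nonvanishing} is constructed in Appendix~\ref{s:phi}.

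%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Notations and conventions}

Coefficients are in $\Q$, and $I=[0,1]$. Embeddings between oriented manifolds of equal dimension preserve orientations. We write $\Fr(X)$ for the oriented frame bundle of $X$. For a framed link $L\subset S^3$, we write $X_L$ for the result of attaching 2-handles to $D^4$ along $L$.

We denote by $\Kh^i(J)$ the Khovanov homology of an oriented link $J$ in homological degree $i$. The word \emph{degree} means homological degree, and \emph{homogeneous} refers to the quantum grading. The $\mathfrak{gl}_2$ homology $\KhR(J)$ of \cite{MWW,MN} is the Khovanov homology of the mirror of $J$ up to regrading, so we identify it with the dual space $\Kh(J)^*$. Under this identification the cobordism maps of the two theories agree up to sign (\cite{BHPW}). These signs will not matter.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\mysection{Skein lasagna modules}{s:lasagna}

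\subsection{Fillings}\label{ss:fillings}

Let $W$ be an oriented smooth 4-manifold, possibly noncompact or with boundary. A \emph{filling} of $W$ consists of finitely many disjoint 4-balls $B_i\subset\Int W$, a compact framed oriented surface in $\Int W-\bigcup_i\Int B_i$ bounded by links $J_i\subset\partial B_i$, and labels $v_i\in\KhR(J_i)$. The vector space $\calS(W)$ of Morrison, Walker and Wedrich (\cite{MWW}) is spanned by the fillings. The relations are isotopy, linearity in the labels, and the replacement of the part of a filling inside a ball by its evaluation in $\KhR$. We have $\calS(S^4)=\Q\,e_{S^4}\neq 0$.

Every filling and every relation is supported in a compact set. This gives (1) and (2) of the following proposition. The statement (3) is due to Manolescu and Neithalath (\cite[Proposition~2.1, Theorem~1.4, Corollary~7.3]{MN}).

\begin{Prop}\label{prop:formal}
\begin{enumerate}
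\item An embedding $W\to W'$ induces a linear map $\calS(W)\to\calS(W')$, which depends only on the isotopy class and takes $e_W$ to $e_{W'}$. In particular, $e_{W'}\neq 0$ implies $e_W\neq 0$.
\item $\calS(W)$ is the direct limit of the modules of the compact codimension 0 submanifolds of $W$.
\item Removing an open ball from $\Int W$ does not change $\calS(W)$. For compact connected $W_1,W_2$, the union of fillings gives an isomorphism
\[ \calS(W_1)\otimes\calS(W_2)\cong\calS(W_1\#W_2). \]
\end{enumerate}
\end{Prop}

\subsection{The empty filling of a 2-handlebody}

For a framed link $L=L_1\cup\cdots\cup L_m$ in $S^3$, let $L^{(r)}$ be the cable in which each $L_i$ is replaced by $2r$ parallel copies with alternating orientations. Group these copies into $r$ adjacent pairs. Each pair bounds a thin annulus, on which we put one dot. The $rm$ dotted annuli form a cobordism from $L^{(r)}$ to the empty link, and hence give a linear map
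\[ y_L^{(r)}:\Kh^0(L^{(r)})\to\Q. \]
We also regard it as an element of $\KhR(L^{(r)})$.

A dotted Temperley--Lieb diagram $b$ acts on the homologies of the cables of $L_i$ by the cobordism $L_i\times b$, with a suitable sign. In this action a circle has value 2, while a dotted circle and an arc with two dots are zero. Let $P^{(r)}$ be the endomorphism of $\KhR(L^{(r)})$ given by the Jones--Wenzl projector $P_{2r}$ on every component. We use the 2-handle formula of \cite{MN} in the form given by Hogancamp, Rose and Wedrich.

\begin{Thm}[\cite{MN,HRW}, see also \cite{RW}]\label{thm:2-handle}
The summand of $\calS(X_L)$ spanned by nullhomologous fillings is the direct limit of the spaces $P^{(r)}\KhR(L^{(r)})$, $r\geq 0$. The map from the $r$-th term to the next one creates a dotted annulus along each component and then applies $P^{(r+1)}$. The term for $r=0$ is spanned by the empty filling.
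\end{Thm}

\begin{Cor}\label{cor:criterion}
We have $e_{X_L}\neq 0$ if and only if $y_L^{(r)}\neq 0$ for every $r\geq 1$.
\end{Cor}
\begin{proof}
The projector $P_{2r}$ is the identity plus a linear combination of diagrams that contain a cap. When a cap is composed with a system of dotted cups, it produces a dotted circle or an arc with two dots. Hence $P^{(r)}y_L^{(r)}=y_L^{(r)}$. By induction on $r$, the image of the empty filling in the $r$-th term of the direct system is $\pm y_L^{(r)}$.
\end{proof}

\subsection{Restatement of the main result}

Let $X$ be a closed connected oriented smooth 4-manifold. In \S\ref{ss:pushing} we define a homomorphism
\[ \Psi:\pi_1\Fr(X)\to\calE(X\#\Sigma). \]

\begin{Thm}[Proof in \S\ref{ss:closing} and \S\ref{s:computation}]\label{thm:restated}
\begin{enumerate}
\item Suppose that $\Sigma$ satisfies \eqref{eq:hyp} and that $e_{\widetilde X}\neq 0$ for the universal cover $\widetilde X$. Then the image of $\mathrm{Ker}\,\Psi$ in $\pi_1X$ is central.
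\item For every finitely presented group $G$, there are a manifold $X$ with $e_{\widetilde X}\neq 0$ and a homomorphism $s:G\to\pi_1\Fr(X)$ whose composite with the projection to $\pi_1X$ is injective.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:restated}]
After replacing $G$ with the larger group $G*\Z*\Z$, we may assume that its center is trivial. Take $X$ and $s$ as in (2). If $\Psi(s(g))=1$, then the image of $g$ is central in $\pi_1X$ by (1). Hence $g$ is central in $G$, and $g=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\mysection{Nonvanishing of the empty filling}{s:nonvanishing}

\subsection{Heavily framed handlebodies}

Let $F$ be a compact connected oriented surface obtained by attaching bands to disjoint disks. Let $D=D_1\cup\cdots\cup D_m$ be a link diagram on $F$ whose crossings lie in the disks and which meets each band in arcs parallel to its core. Let $c_i$ be the number of times that $D_i$ passes through a crossing, so that a self-crossing is counted twice.

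The diagram defines a link in $F\times I$. For integers $k=(k_1,\ldots,k_m)$, we give its $i$-th component the blackboard framing decreased by $k_i$. We orient $F\times I\times I$ so that the boundary orientation of $F\times I\times\{1\}$ is that of $F\times I$. Let $N(F,D,k)$ be the result of attaching 2-handles to $F\times I\times I$ along this framed link in $F\times I\times\{1\}$.

\begin{Def}
We say that $N(F,D,k)$ is \emph{heavily framed} if $k_i>c_i$ for all $i$.
\end{Def}

There is no condition on the size or the genus of $F$. A boundary connected sum of heavily framed handlebodies is again one, as is seen by joining the surfaces with a band.

\begin{Thm}\label{thm:nonvanishing}
If $W$ is a connected covering of a heavily framed handlebody, then $e_W\neq 0$.
\end{Thm}

The proof occupies the rest of this section.

\subsection{The complex of a full twist}\label{ss:twist}

We work in Bar-Natan's category of crossingless tangles and dotted cobordisms (\cite{BN}). For an unoriented tangle diagram $D$, let $[D]$ be its cube of resolutions, normalized so that the 0-smoothing and the 1-smoothing of a crossing contribute $-\frac12$ and $\frac12$ respectively, to both gradings. Then the following hold.
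\begin{itemize}
\item The homotopy type of $[D]$ is invariant under framed isotopy.
\item A negative kink raises the degree by $\frac12$.
\item If $D$ has $\nu$ crossings, then $[D]$ lies in degrees $\geq-\nu/2$.
\item If $D$ is an oriented link diagram of writhe zero, then $[D]$ computes $\Kh$ with its usual homological grading. This applies to the cables $L^{(r)}$.
\end{itemize}
We shall use the following standard form of the perturbation lemma. Suppose that a bounded complex is inserted in a diagram, and that for each of its terms the resulting complex is replaced by a homotopy equivalent one. Then the total complex is homotopy equivalent to a complex whose terms are those of the replacements, with the degrees added.

The \emph{through-degree} of a crossingless $(n,n)$-tangle $b$ is the number $t$ of arcs that join the bottom to the top. Apart from closed circles, $b$ factors as $b_+b_-$ through $t$ strands, where $b_-$ contains the caps and $b_+$ the cups. Composition with another crossingless tangle does not increase the through-degree.

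Let $1_n$ be the trivial $(n,n)$-tangle. Let $T_n$ be the $n$-cable of a negative kink, that is, a left-handed full twist with a negative kink on each strand. Estimates of the following kind go back to \cite{Ro}.

\begin{Lem}\label{lem:twist}
For $k\geq 1$, the complex $[T_n^k]$ is homotopy equivalent to a bounded complex $C_{n,k}$ in which every term of through-degree $t$ has degree at least $kt^2/2$.
\end{Lem}
\begin{proof}
First let $k=1$. We use induction on $n$, starting from the trivial case $n=0$. We have $T_n=(T_{n-1}\sqcup 1_1)J_n$, where in $J_n$ the last strand goes once around the others in the left-handed sense and carries a negative kink. Let $b=b_+b_-$ be a term of $C_{n-1,1}$ of through-degree $t$. There is a framed isotopy
\[ (b\sqcup 1_1)J_n\simeq(b_+\sqcup 1_1)\,J_{t+1}\,(b_-\sqcup 1_1). \]
The tangle $J_{t+1}$ has $2t$ crossings besides the kink. Taking the 1-smoothing at all of them gives $1_{t+1}$, in degree $t+\frac12$. Every other resolution has through-degree at most $t-1$ and degree at least $-t+\frac12$. Adding the degree of $b$, which is at least $t^2/2$, we obtain the lower bounds $(t+1)^2/2$ and $(t-1)^2/2$ respectively.

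Next let $b$ be a term of $C_{n,k-1}$ of through-degree $t$. Then $T_nb$ is framed isotopic to $b_+T_tb_-$. A term of $C_{t,1}$ of through-degree $t'\leq t$ gives a term of through-degree at most $t'$, in degree at least $(k-1)t^2/2+t'^2/2\geq kt'^2/2$.
\end{proof}

By a \emph{cup diagram} we mean a crossingless $(0,n)$-tangle without closed components.

\begin{Lem}[Proof in Appendix~\ref{s:phi}]\label{lem:phi}
For even $n$, there is a homogeneous chain map $\varphi:1_n\to C_{n,1}$ of degree zero such that $\varphi\,a:a\to C_{n,1}\,a$ is a homotopy equivalence for every cup diagram $a$.
\end{Lem}

Thus $\Cone(\varphi)$ lies in degrees $\geq-1$, and $\Cone(\varphi)\,b$ is contractible whenever $b$ has through-degree zero.

\subsection{Decreasing a framing}

Let $L'$ be obtained from a framed link $L\subset S^3$ by decreasing the framing of one component $L_j$ by one. Then $L'^{(r)}$ is obtained from $L^{(r)}$ by inserting $T_{2r}$ in the cable of $L_j$. Hence $\varphi$ induces a map
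\[ \varphi_*:\Kh^0(L^{(r)})\to\Kh^0(L'^{(r)}). \]

\begin{Lem}\label{lem:compare}
The composite $y_{L'}^{(r)}\circ\varphi_*$ is a nonzero multiple of $y_L^{(r)}$.
\end{Lem}
\begin{proof}
Let $a$ be the diagram of $r$ adjacent cups, and $\bar a$ its reflection. Choose a base point on each component of $L$. The cobordism defining $y_L^{(r)}$ can be carried out in two steps. In the first step, we apply the saddles $1_{2r}\to a\bar a$ at every base point and put a dot on each new cup. This turns $L^{(r)}$ into an unlink $U$. In the second step, we cap off $U$ by disks. The second step induces a nonzero functional on $\Kh(U)$ that is supported in the lowest quantum grading, where $\Kh(U)$ is 1-dimensional. The same description applies to $L'$, with an unlink $U'$.

We insert $T_{2r}$ immediately above the cups at the base point of $L_j$. The first step commutes with $\varphi$, since they take place in disjoint disks. By Lemma~\ref{lem:phi}, $\varphi$ induces a homogeneous isomorphism $\Kh(U)\to\Kh(U')$. It matches the lowest quantum gradings, so it matches the two functionals up to a nonzero scalar.
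\end{proof}

\begin{Cor}\label{cor:very-negative}
For any link in $S^3$, we have $e_{X_L}\neq 0$ for all sufficiently negative framings $L$.
\end{Cor}
\begin{proof}
The trace of the 0-framed unknot embeds in $S^4$, so its empty filling is nonzero. By Lemma~\ref{lem:compare} and Corollary~\ref{cor:criterion}, the same is true for the $(-1)$-framed unknot. By Proposition~\ref{prop:formal} (3), the empty filling of $\#^n\bCP$ is nonzero for every $n$ (compare \cite{MN,RW}).

If $L''$ is obtained from $L$ by inserting $T_1$ or $T_2$, then $X_{L''}$ embeds in $X_L\#\bCP$, by sliding the strands over a split $(-1)$-framed unknot. Any crossing can be changed by inserting $T_2$, because it is a right-handed half twist when viewed from one of the two directions. Starting from a 0-framed unlink, whose trace embeds in $S^4$, we reach the given link with some framing by inserting copies of $T_2$. We then reach every smaller framing by inserting copies of $T_1$.
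\end{proof}

The framings given by this argument depend on the complexity of the whole link, and so they are not uniform over the compact pieces of an infinite covering. We now show that they can be raised again, up to a uniform value.

\subsection{Key Lemma}

Fix $F$ and $D$. Draw the disks of $F$ disjointly in the plane, respecting their orientations. Draw the bands as flat strips that avoid the interiors of the disks and cross themselves and one another transversally. Choose $w\geq 1$ such that each band passes through at most $w$ of these band crossings, counted with multiplicity. Finally, insert $w$ left-handed full twists in every band.

This gives an embedding $F\times I\to S^3$. Let $L(k)\subset S^3$ be the image of the framed attaching link of $N(F,D,k)$. The embedding extends to an embedding of $F\times I\times I$ in a collar of $S^3\subset D^4$, so
\begin{equation}\label{eq:embedding}
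 N(F,D,k)\subset X_{L(k)}.
\end{equation}

\begin{Lem}[Key Lemma]\label{lem:key}
Suppose that $k_i>c_i$ for all $i$, and let $k'$ be obtained from $k$ by increasing one entry $k_j$ by one. Then for every $r\geq 1$, the map
\[ \varphi_*:\Kh^0(L(k)^{(r)})\to\Kh^0(L(k')^{(r)}) \]
is surjective.
\end{Lem}
\begin{proof}
We shall show that the cone $K$ of the underlying chain map is homotopy equivalent to a complex in degrees $\geq 1$. Then $H^0(K)=0$, and the lemma follows from the long exact sequence.

Up to homotopy, $K$ is obtained from the diagram of $L(0)^{(r)}$ by inserting $C_{2r,k_i}$ in the $i$-th cable for $i\neq j$, and $\Cone(\varphi)\,C_{2r,k_j}$ in the $j$-th cable. We simplify it in three steps.

\medskip
\noindent{\bf Step 1.} Choose one term from each $C_{2r,k_i}$, and let $t_i$ be its through-degree, which is even. If $t_j=0$, then the resulting complex is contractible by Lemma~\ref{lem:phi}. So we may assume that $t_j\geq 2$. We also choose a term of $\Cone(\varphi)$. The degrees of the chosen terms add up to at least
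\begin{equation}\label{eq:step1}
 -1+\frac12\sum_ik_it_i^2.
\end{equation}
The $i$-th cable now contains a crossingless tangle of through-degree at most $t_i$. It is thus a system of disjoint curves in the framing annulus of the $i$-th component of $L(0)$, of which at most $t_i$ are essential. By isotopies in these annuli, our framed link becomes a cable of $L(0)$ with at most $t_i$ strands along the $i$-th component, together with some split crossingless circles. The circles do not affect degrees.

\medskip
\noindent{\bf Step 2.} In this smaller cable, the $n_\beta$ strands that run through a band $\beta$ pass through $T_{n_\beta}^w$. Replace this tangle by $C_{n_\beta,w}$ and choose a term $b_+b_-$ of it, of through-degree $s_\beta$. The degrees of these terms add up to at least
\begin{equation}\label{eq:step2}
 \frac w2\sum_\beta s_\beta^2.
\end{equation}
Slide $b_-$ to one end of the flat band and $b_+$ to the other end. After this framed isotopy, only $s_\beta$ strands of $\beta$ take part in the band crossings.

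\medskip
\noindent{\bf Step 3.} In the remaining diagram, a crossing between $D_i$ and $D_l$ accounts for at most $t_it_l$ crossings. A crossing between bands $\beta$ and $\gamma$ accounts for $s_\beta s_\gamma$ crossings. There are no others. By the inequality $xy\leq(x^2+y^2)/2$, the total number of crossings is at most $\frac12\sum_ic_it_i^2+\frac w2\sum_\beta s_\beta^2$. Hence the complex of this diagram lies in degrees at least
\begin{equation}\label{eq:step3}
 -\frac14\sum_ic_it_i^2-\frac w4\sum_\beta s_\beta^2.
\end{equation}

\medskip
The sum of \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} is at least
\[ -1+\frac14\sum_i(2k_i-c_i)t_i^2\;\geq\;-1+(2k_j-c_j)\;\geq\;1, \]
where we used $t_j\geq 2$ and $k_i>c_i\geq 0$. The perturbation lemma of \S\ref{ss:twist} now gives the required complex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
First let $W=N(F,D,k)$ be heavily framed. By Corollaries~\ref{cor:very-negative} and \ref{cor:criterion}, there is $k''$ with $k_i''\geq k_i$ such that $y_{L(k'')}^{(r)}\neq 0$ for all $r$. We pass from $k''$ to $k$ by decreasing one entry at a time. At each step $\varphi_*$ is surjective by Lemma~\ref{lem:key}, so the functional $y^{(r)}$ remains nonzero by Lemma~\ref{lem:compare}. Hence $e_{X_{L(k)}}\neq 0$, and $e_W\neq 0$ by \eqref{eq:embedding}.

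A connected covering $W$ of $N(F,D,k)$ is built in the same way from a covering of $F$ and all lifts of the curves $D_i$. Each lift is closed, and it has the same numbers $c_i$ and $k_i$ as $D_i$. Any compact subset of $W$ lies in a subhandlebody formed by finitely many disks, bands and curves. Omitting curves can only decrease the numbers $c_i$, so this subhandlebody is heavily framed. We conclude by Proposition~\ref{prop:formal} (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\mysection{Diffeomorphisms associated to group presentations}{s:construction}

\subsection{The handlebody of a presentation}

\begin{Lem}\label{lem:N}
Every finitely presented group $G$ is the fundamental group of a parallelizable heavily framed handlebody $N$.
\end{Lem}
\begin{proof}
Let $F$ be a disk with one band for each generator. Draw the relators as curves $D_i$ on $F$ with all double points in the disk, and make these into crossings arbitrarily. Then $N(F,D,k)$ is homotopy equivalent to the presentation complex for every $k$. A fixed spin structure on $F\times I\times I$ extends over the $i$-th 2-handle for one of the two parities of $k_i$. Choose $k_i>c_i$ with this parity. The resulting manifold is spin and has the homotopy type of a 2-complex, so it is parallelizable.
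\end{proof}

\subsection{Closing up the handlebody}\label{ss:closing}

We cannot use the double of $N$, or the reflection trick of Davis (\cite{Da}), because both introduce copies of $N$ with the opposite orientation, to which Theorem~\ref{thm:nonvanishing} does not apply. We use Gromov's hyperbolization instead (\cite[\S3.4]{Gr}, \cite[\S4c]{DJ}, \cite[\S7]{CD}). It assigns to a finite simplicial complex a finite nonpositively curved cube complex. It keeps the vertices, and it replaces each simplex by an orientable PL manifold of the same dimension, without changing the PL type of its link. Orientable pseudomanifolds remain orientable.

Apply this construction to a triangulation of the union of $N$ and the cone on the connected 3-manifold $\partial N$. We obtain a finite connected nonpositively curved cube complex $Q$ with a vertex $o$, such that the link of $o$ is $\partial N$ and $Q-\{o\}$ is an orientable PL 4-manifold without boundary.

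For a vertex $v$ of a cube complex, let $B_v$ be its \emph{dual block}. This is the union, over the cubes containing $v$, of the subcubes of half size at $v$, and it is a cone on the link of $v$. We put
\[ X=(Q-\Int B_o)\cup_{\partial N}N. \]
This is a closed connected PL 4-manifold, and we orient it compatibly with $N$. A PL 4-manifold has a smoothing, unique up to diffeomorphism (\cite{Ce,HM}), so we regard $X$ as a smooth manifold.

Let $\widehat X$ be obtained from the universal cover $\widetilde Q$ by replacing $B_v$ with a copy of $N$ for every vertex $v$ over $o$. It is a covering of $X$, and all these copies of $N$ have the given orientation. The next lemma is proved by the argument of \cite{Da}.

\begin{Lem}\label{lem:exhaustion}
The manifold $\widehat X$ is exhausted by compact PL submanifolds $N=P_0\subset P_1\subset\cdots$ such that $P_j$ is the boundary connected sum of $P_{j-1}$ with either $D^4$ or $N$.
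\end{Lem}
\begin{proof}
Fix a vertex $v_0$ of $\widetilde Q$ over $o$, and let $d$ be the distance from $v_0$ in the 1-skeleton. We use two standard properties of CAT(0) cube complexes (\cite{Ch}).
\begin{enumerate}
\item[(a)] On the vertices of a cube, $d$ has a unique minimum, and it exceeds this minimum by the distance from that vertex within the cube.
\item[(b)] At any vertex $v\neq v_0$, the edges along which $d$ decreases span a cube.
\end{enumerate}
Number the vertices $v_0,v_1,\ldots$ so that $d$ is nondecreasing. Let $P_j$ be the union of the blocks of $v_0,\ldots,v_j$, with $N$ in place of each block over $o$. The other blocks are 4-balls.

Let $v=v_j$ with $j\geq 1$. The boundary of $B_v$ is the link of $v$, and it is the union of the faces dual to the edges at $v$. Suppose that $B_v$ meets $B_{v_l}$ with $l<j$, and let $C$ be the smallest cube containing $v$ and $v_l$. Since $d(v_l)\leq d(v)$, property (a) gives an edge of $C$ at $v$ along which $d$ decreases. The intersection $B_v\cap B_{v_l}$ is dual to $C$, so it lies in the face dual to this edge. Conversely, the face dual to any such edge belongs to an earlier block.

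Hence the block of $v$ meets $P_{j-1}$ exactly in the faces dual to the edges in (b). Their union is a regular neighborhood of a simplex in the link of $v$. Since the link is a 3-manifold, this union is a 3-ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restated} (2)]
Take $N$ from Lemma~\ref{lem:N}, and let $X$ be as above. By Lemma~\ref{lem:exhaustion}, $G=\pi_1N$ is a free factor of every $\pi_1P_j$. Thus it injects into $\pi_1\widehat X$, and hence into $\pi_1X$. A parallelization of $N$ lifts this injection to $s:G\to\pi_1\Fr(X)$.

Let $W$ be a compact connected codimension 0 submanifold of $\widetilde X$. Its image in $\widehat X$ lies in some $\Int P_j$, which is diffeomorphic to the interior of a boundary connected sum of copies of $N$. So $W$ embeds in a connected covering of a heavily framed handlebody, and $e_W\neq 0$ by Theorem~\ref{thm:nonvanishing}. By Proposition~\ref{prop:formal} (2), $e_{\widetilde X}\neq 0$.
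\end{proof}

\begin{Rem}\label{rem:aspherical}
If the presentation complex is aspherical, then so is every $P_j$, and hence so are $X$ and $X\#\Sigma$. This property is preserved when $G$ is replaced with $G*\Z*\Z$.
\end{Rem}

\subsection{Moving the homotopy sphere along a loop}\label{ss:pushing}

Now let $X$ be any closed connected oriented smooth 4-manifold. Fix an embedding $\iota$ into $X$ of the closed 4-disk of radius 2, and let $B\subset X$ be the image of the unit disk. Let $\Delta$ be the complement of an open ball in $\Sigma$. Then
\[ M=X\#\Sigma=(X-\Int B)\cup_{S^3}\Delta. \]

The space of embeddings of a 4-disk in $X$ is homotopy equivalent to $\Fr(X)$. Represent $\alpha\in\pi_1\Fr(X)$ by a loop of embeddings $\iota_t$ based at $\iota$, and choose an isotopy $f_t$ of $X$ with $f_0=\mathrm{id}$ and $f_t\circ\iota=\iota_t$. Then $f_1$ is the identity near $B$. Let $\psi_\alpha\in\Diff(M)$ be equal to $f_1$ on $X-\Int B$ and to the identity on $\Delta$.

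The assignment $\alpha\mapsto[f_1]$ is the connecting map of the fibration of $\Diff(X)$ over the space of embeddings. Thus $\Psi(\alpha)=[\psi_\alpha]$ is well defined. It is a homomorphism, when loops are composed in the same order as maps.

\begin{Lem}\label{lem:top-trivial}
The diffeomorphism $\psi_\alpha$ is topologically isotopic to the identity.
\end{Lem}
\begin{proof}
By Freedman's theorem (\cite{Fr}), $\Delta$ is homeomorphic to $B$. Since a homeomorphism of $S^3$ extends over $B$ by coning, we may take the homeomorphism to be the identity on the boundary. It extends by the identity to a homeomorphism $h:M\to X$, and $h^{-1}f_th$ is an isotopy from the identity to $\psi_\alpha$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\mysection{Computation of the invariant}{s:computation}

In this section we prove Theorem~\ref{thm:restated} (1). Let $\pi=\pi_1X$, and fix a lift $\widetilde B\subset\widetilde X$ of $B$. The universal cover $\widetilde M$ of $M$ is obtained from $\widetilde X$ by replacing the ball $\gamma\widetilde B$ with a copy $\Delta_\gamma$ of $\Delta$, for every $\gamma\in\pi$.

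We regard the element $u$ of \eqref{eq:hyp} as an element of $\calS(\Delta)=\calS(\Sigma)$. Let $u_\gamma\in\calS(\widetilde M)$ be its image under the inclusion of $\Delta_\gamma$.

\begin{Lem}\label{lem:independent}
If $e_{\widetilde X}\neq 0$, then the elements $u_\gamma$, $\gamma\in\pi$, are linearly independent.
\end{Lem}
\begin{proof}
By Proposition~\ref{prop:formal} (2), a linear relation among them holds already in a compact submanifold $W'$ of $\widetilde M$. We enlarge $W'$ so that it corresponds to a compact connected submanifold $W\subset\widetilde X$ that contains $n$ of the balls $\gamma\widetilde B$ in its interior and is disjoint from the others. Then $W'$ is the connected sum of $W$ and $n$ copies of $\Sigma$, and Proposition~\ref{prop:formal} (3) gives
\[ \calS(W')\cong\calS(W)\otimes\calS(\Sigma)^{\otimes n}. \]
Under this isomorphism, $u_\gamma$ corresponds to
\[ e_W\otimes e_\Sigma\otimes\cdots\otimes e_\Sigma\otimes u\otimes e_\Sigma\otimes\cdots\otimes e_\Sigma, \]
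with $u$ in the place of $\Delta_\gamma$. We have $e_W\neq 0$ because $e_{\widetilde X}\neq 0$. By \eqref{eq:hyp}, these $n$ tensors are linearly independent, so the relation is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restated} (1)]
Let $\alpha\in\pi_1\Fr(X)$, and let $g\in\pi$ be its image. Lift the isotopy $f_t$ of \S\ref{ss:pushing} to an isotopy of $\widetilde X$ that starts at the identity. The lifted maps commute with all deck transformations, and the last one takes $\widetilde B$ to $g\widetilde B$, respecting the parametrizations. Hence $\psi_\alpha$ has a lift $\widetilde\psi$ to $\widetilde M$ that commutes with $\pi$ and takes $\Delta_1$ to $\Delta_g$ by the identity map of $\Delta$.

Suppose that $\psi_\alpha$ is smoothly isotopic to the identity. Lifting such an isotopy, we obtain a lift $\widetilde\psi'$ of $\psi_\alpha$ that commutes with $\pi$ and is smoothly isotopic to the identity of $\widetilde M$. The two lifts are related by $\widetilde\psi'=z\widetilde\psi$ for some $z\in\pi$, and $z$ is central because both lifts commute with $\pi$.

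By Proposition~\ref{prop:formal} (1), $\widetilde\psi'$ acts trivially on $\calS(\widetilde M)$. Therefore
\[ u_1=\widetilde\psi'_*(u_1)=z_*(u_g)=u_{zg}. \]
Lemma~\ref{lem:independent} implies $zg=1$, so $g$ is central.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\mysection{A chain map to the full twist}{s:phi}

We prove Lemma~\ref{lem:phi}. It is a form of Rozansky's observation that a full twist acts trivially on cup diagrams (\cite{Ro}). We include a proof because the signs have to be chosen consistently for all cup diagrams.

Let $n$ be even and put $C=C_{n,1}$. By Lemma~\ref{lem:twist}, $C$ has no terms in negative degrees, and all terms of $C^0$ and $C^1$ have through-degree zero.

\subsection{Naturality on cup diagrams}

In this subsection only, we use the graded deformation of Bar-Natan's category given by the Frobenius algebra
\[ A=\Q[\tau][x]/(x^2-\tau)=\Q[x] \]
over $\Q[\tau]$. The proof of Lemma~\ref{lem:twist} is valid in this category, and we recover the original one by setting $\tau=0$.

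For cup diagrams $a,b$, the space $\Hom(a,b)$ is a tensor power of $A$, with one factor for each circle of $\bar ab$. As a module over the dots $x_1,\ldots,x_n$ at the endpoints, it is generated by the cobordism $m_{ab}$ that consists of undotted disks. Its homogeneous part in the quantum grading of $m_{ab}$ is $\Q\,m_{ab}$. We claim that
\begin{equation}\label{eq:nonzero}
 m_{bc}\circ m_{ab}\neq 0.
\end{equation}
Indeed, the left hand side is obtained from $1\otimes\cdots\otimes 1$ by a sequence of multiplications and comultiplications. Consider the product in $A$ of all tensor factors. A multiplication leaves this product unchanged, and a comultiplication multiplies it by $2x$. Since $A$ is a domain, the result is nonzero.

The tangle $T_na$ is framed isotopic to $a$, so there is a grading-preserving homotopy equivalence $\theta_a:a\to Ca$. For $f\in\Hom(a,b)$, we put
\[ \sigma(f)=\theta_b^{-1}\circ(Cf)\circ\theta_a\in\Hom(a,b). \]
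This defines a grading-preserving functor. Moving a dot through a crossing changes its sign up to homotopy. Each strand of $T_n$ returns to its own position and passes through an even number of crossings. Hence $\sigma(x_i)=x_i$.

By the quantum grading, $\sigma(m_{ab})=\ve_{ab}m_{ab}$ for some $\ve_{ab}\in\Q$, with $\ve_{aa}=1$. The composite in \eqref{eq:nonzero} is a polynomial in the dots times $m_{ac}$, so applying $\sigma$ to it gives
\[ \ve_{ab}\ve_{bc}=\ve_{ac}. \]
In particular, all $\ve_{ab}$ are nonzero. Fix a cup diagram $a_0$ and replace $\theta_b$ with $\ve_{a_0b}\theta_b$ for every $b$. Then $\sigma$ becomes the identity functor, which means that $(Cf)\circ\theta_a$ and $\theta_b\circ f$ are homotopic. They are in fact equal, because $Cb$ has no terms in degree $-1$.

We now set $\tau=0$. We have obtained morphisms $\theta_a:a\to C^0a$ that are natural in $a$, satisfy $d\circ\theta_a=0$, and define homotopy equivalences $a\to Ca$.

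\subsection{Proof of Lemma~\ref{lem:phi}}

Let $Z$ be an $(n,n)$-tangle of through-degree zero. We claim that $\Hom(1_n,Z)$ maps bijectively to the space of families of morphisms $a\to Za$ that are natural in the cup diagram $a$. Closed circles only contribute a tensor factor to both spaces, so we may assume that $Z=b\bar c$ for cup diagrams $b,c$.

The object $Za$ is $b$ together with the circles $\bar ca$. The Frobenius pairing identifies the vector space of these circles with $\Hom(a,c)^*$, naturally in $a$. Thus a natural family $a\to Za$ is the same as a natural family of linear maps $\Hom(a,c)\to\Hom(a,b)$. By the Yoneda lemma, the space of such families is $\Hom(c,b)$.

On the other hand, $\Hom(1_n,b\bar c)$ is also isomorphic to $\Hom(c,b)$. Here $h:c\to b$ corresponds to the saddles $1_n\to c\bar c$ followed by $h\bar c$. If we evaluate this morphism on $c$ and cap off the circles $\bar cc$ by disks, we recover $h$. So the map in the claim is an injection between spaces of the same finite dimension, which proves the claim.

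By the claim for the terms of $C^0$, there is a unique morphism $\varphi:1_n\to C^0$ with $\varphi\,a=\theta_a$ for all $a$. It is homogeneous by uniqueness. The morphism $d\circ\varphi:1_n\to C^1$ induces the zero family, so it vanishes by the claim for the terms of $C^1$. Hence $\varphi$ is a chain map with the required property. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{MMSW}

\bibitem[Ba]{Ba} D.~Baraglia, \emph{On the mapping class groups of simply connected smooth 4-manifolds}, Algebr. Geom. Topol. \textbf{26} (2026), 1635--1653.

\bibitem[BN]{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[BHPW]{BHPW} A.~Beliakova, M.~Hogancamp, K.~Putyra, S.~Wehrli, \emph{On the functoriality of $\mathfrak{sl}_2$ tangle homology}, Algebr. Geom. Topol. \textbf{23} (2023).

\bibitem[Bi]{Bi} J.~Birman, \emph{Mapping class groups and their relationship to braid groups}, Comm. Pure Appl. Math. \textbf{22} (1969), 213--238.

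\bibitem[Ce]{Ce} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. \textbf{53}, Springer, 1968.

\bibitem[CD]{CD} R.~Charney, M.~Davis, \emph{Strict hyperbolization}, Topology \textbf{34} (1995), 329--350.

\bibitem[Ch]{Ch} V.~Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. \textbf{24} (2000), 125--179.

\bibitem[CM]{CM} D.~Collins, C.~F.~Miller III, \emph{The word problem in groups of cohomological dimension 2}, in: Groups St. Andrews 1997 in Bath, I, London Math. Soc. Lecture Note Ser. \textbf{260}, 1999, 211--218.

\bibitem[Da]{Da} M.~Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. \textbf{117} (1983), 293--324.

\bibitem[DJ]{DJ} M.~Davis, T.~Januszkiewicz, \emph{Hyperbolization of polyhedra}, J. Differential Geom. \textbf{34} (1991), 347--388.

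\bibitem[Fr]{Fr} M.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Hyperbolic groups}, in: Essays in Group Theory, MSRI Publ. \textbf{8}, Springer, 1987, 75--263.

\bibitem[Hi]{Hi} G.~Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A \textbf{262} (1961), 455--475.

\bibitem[HM]{HM} M.~Hirsch, B.~Mazur, \emph{Smoothings of Piecewise Linear Manifolds}, Ann. of Math. Stud. \textbf{80}, Princeton Univ. Press, 1974.

\bibitem[HRW]{HRW} M.~Hogancamp, D.~Rose, P.~Wedrich, \emph{A Kirby color for Khovanov homology}, arXiv:2210.05640.

\bibitem[KPT]{KPT} S.~Kang, J.~Park, M.~Taniguchi, \emph{Exotic diffeomorphisms and psc metrics on the 4-sphere}, arXiv:2611.37808.

\bibitem[KS]{KS} R.~Kirby, L.~Siebenmann, \emph{Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Ann. of Math. Stud. \textbf{88}, Princeton Univ. Press, 1977.

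\bibitem[Ko]{Ko} H.~Konno, \emph{The homology of moduli spaces of 4-manifolds may be infinitely generated}, Forum Math. Pi \textbf{12} (2024).

\bibitem[MMSW]{MMSW} C.~Manolescu, M.~Marengon, S.~Sarkar, M.~Willis, \emph{A generalization of Rasmussen's invariant, with applications to surfaces in some four-manifolds}, Duke Math. J. \textbf{172} (2023), 231--311.

\bibitem[MN]{MN} C.~Manolescu, I.~Neithalath, \emph{Skein lasagna modules for 2-handlebodies}, J. Reine Angew. Math. \textbf{788} (2022), 37--76.

\bibitem[MWW]{MWW} S.~Morrison, K.~Walker, P.~Wedrich, \emph{Invariants of 4-manifolds from Khovanov--Rozansky link homology}, Geom. Topol. \textbf{26} (2022), 3367--3420.

\bibitem[O]{O} OpenAI, \emph{Exotic four-spheres detected by Khovanov homology}, preprint, December 4, 2026, \texttt{github.com/openai/math}.

\bibitem[RW]{RW} Q.~Ren, M.~Willis, \emph{Khovanov homology and exotic 4-manifolds}, arXiv:2402.10452.

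\bibitem[Ro]{Ro} L.~Rozansky, \emph{A categorification of the stable $SU(2)$ Witten--Reshetikhin--Turaev invariant of links in $S^2\times S^1$}, arXiv:1011.1958.

\bibitem[Ru]{Ru} D.~Ruberman, \emph{A polynomial invariant of diffeomorphisms of 4-manifolds}, in: Proceedings of the Kirbyfest, Geom. Topol. Monogr. \textbf{2} (1999), 473--488.

\bibitem[Sa]{Sa} R.~Sadykov, \emph{Exotic diffeomorphisms of arbitrary finite order on homotopy 4-spheres}, arXiv:2612.20233.

\bibitem[SZ]{SZ} I.~Sullivan, M.~Zhang, \emph{Kirby belts, categorified projectors, and the skein lasagna module of $S^2\times S^2$}, arXiv:2402.01081.

\bibitem[Wa]{Wa} T.~Watanabe, \emph{Some exotic nontrivial elements of the rational homotopy groups of $\Diff(S^4)$}, arXiv:1812.02448.

\bibitem[Wi]{Wi} M.~Willis, \emph{Khovanov homology for links in $\#^r(S^2\times S^1)$}, Michigan Math. J. \textbf{70} (2021).

\end{thebibliography}

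\end{document}
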